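\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bS}{\mathbb S}
\newcommand{\bX}{\mathbb X}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\PreOrd}{\mathsf{PreOrd}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\Ind}{\mathsf{Ind}}
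\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Ab}{\mathsf{Ab}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The stable category of an arbitrary pretorsion theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every pretorsion theory $(\cT,\cF)$ in a category $\bA$ with finite coproducts has a \emph{stable category}: there is a universal finite coproduct preserving functor turning it into a torsion theory. The stable category is locally small when $\bA$, $\cT$ and $\cF$ are accessible, but it need not be so for a locally small lextensive $\bA$. Its local smallness for all pretorsion theories in locally presentable categories, or just in categories of internal preorders in presheaf toposes, is equivalent to Vop\v{e}nka's principle. We also show that the stable category of preorders in a pretopos is a category of fractions.
\end{abstract}

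\maketitle

\section*{Introduction}

This article concerns the range of validity of the universal property of the stable category, established by F.~Borceux, F.~Campanini and M.~Gran in \cite{BCG2}. We begin with the example from which the problem comes.

A preordered set $(A,\rho)$ determines an equivalence relation $\sim_\rho\,=\rho\cap\rho^o$ and a partial order on the quotient $A/{\sim_\rho}$. The sequence
$$
\xymatrix{(A,\sim_\rho)\ar[r] & (A,\rho)\ar[r] & A/{\sim_\rho}}
$$
is exact once the discrete preorders are given the role of the zero object. In this way equivalence relations and partial orders form a \emph{pretorsion theory} \cite{FF,FFG}. A.~Facchini and C.~Finocchiaro \cite{FF} associated with it a pointed category, the stable category, in which the discrete preorders do become zero. The construction was carried over to the category $\PreOrd(\bC)$ of internal preorders in a pretopos $\bC$ in \cite{BCG1}. The main result of \cite{BCG2} (Theorem~2.3 there) says that the resulting functor is universal among the finite coproduct preserving functors which turn this particular pretorsion theory into a torsion theory. Other pretorsion theories in $\PreOrd(\bC)$ are not covered, as pointed out in \cite[Remark~1.4]{BCG2}.

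Whether every pretorsion theory has a universal torsion theory is asked in the introduction of \cite{BCG3}. That paper gives a positive answer in a lextensive category, under two standing hypotheses: the trivial objects are closed under binary coproducts and under complemented subobjects. Borceux and Clementino \cite{BC} replaced complemented subobjects by a compatible ``coherent system of subobjects'' in a category with a strict initial object. Campanini and Fedele \cite{CF} treated additive categories, and Michel \cite{Michel} solved a different universal problem for preordered groups. Here we remove all the hypotheses which are not needed to state the problem.

\medskip
\noindent\textbf{Theorem~\ref{universal}:} Let $(\cT,\cF)$ be any pretorsion theory in any category $\bA$ with finite coproducts. There are a pointed category $\Stab(\bA)$ with finite coproducts and a torsion theory, and a finite coproduct preserving torsion theory functor $\Sigma$, through which every finite coproduct preserving torsion theory functor $G$ factors uniquely:
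$$
\xymatrix{\bA \ar[rr]^{\Sigma} \ar[rd]_{\forall G} & & \Stab(\bA) \ar@{.>}[ld]^{\exists ! \overline{G}} \\ & \bX. & }
$$

The existence proof is formal: it adapts the construction of the prototype of a sketch by Bastiani and Ehresmann \cite{BE}. It adjoins morphisms freely, however, and one has to ask whether the morphisms between two objects still form a small set. Most of the article deals with this question. The answer is positive when $\bA$, $\cT$ and $\cF$ are accessible (Theorem~\ref{accessible}). It is negative for some locally small lextensive categories as soon as either of the two hypotheses of \cite{BCG3} is dropped, and then no locally small category can replace $\Stab(\bA)$ (Theorem~\ref{counter}). For locally presentable categories the question turns out to be a large cardinal axiom.

\medskip
\noindent\textbf{Theorem~\ref{vopenka}:} The following conditions are equivalent:
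\begin{enumerate}
\item Vop\v{e}nka's principle holds;
\item every pretorsion theory in a locally presentable category has a locally small stable category;
\item every pretorsion theory in $\PreOrd(\bC)$, for every presheaf topos $\bC$, has a locally small stable category.
\end{enumerate}
\medskip

We also strengthen the universal property in the original setting of \cite{BCG2}. There $\Sigma$ is the localization at the coprojections $A\to A+Z$ with $Z$ discrete (Corollary~\ref{preord}), so that it has a universal property with respect to functors into arbitrary categories. The closest earlier result is in \cite{BC}: under a mild assumption, the universal torsion theory with no condition on coproducts is obtained by inverting the morphisms $0\to Z$ with $Z$ trivial.

\section{Preliminaries}

We fix a Grothendieck universe, and call a set \emph{small} if it is in bijection with an element of the universe, and \emph{large} otherwise. Categories are non-empty and may have large sets of objects and large hom-sets. The categories $\Set$ and $\Ab$, accessibility and Vop\v{e}nka's principle are understood relative to this universe.

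\subsection*{Pretorsion theories}
Let $\cT,\cF$ be full replete subcategories of $\bA$. The objects of $\cZ=\cT\cap\cF$ are called \emph{trivial}, and so are the morphisms factoring through one of them. Using trivial morphisms in place of zero morphisms one defines $\cZ$-kernels and $\cZ$-cokernels. The pair $(\cT,\cF)$ is a \emph{pretorsion theory} \cite{FF,FFG} if all morphisms from objects of $\cT$ to objects of $\cF$ are trivial, and each object $A$ has a \emph{canonical sequence}
$$
\xymatrix{tA\ar[r]^-{\varepsilon_A} & A\ar[r]^-{\eta_A} & fA,}\qquad tA\in\cT,\quad fA\in\cF,
$$
where $\varepsilon_A$ is the $\cZ$-kernel of $\eta_A$ and $\eta_A$ is the $\cZ$-cokernel of $\varepsilon_A$. It is a \emph{torsion theory} if $\bA$ is pointed and $\cZ$ consists of the zero objects.

The monomorphism $\varepsilon_A$ is a coreflection into $\cT$ and the epimorphism $\eta_A$ is a reflection into $\cF$ \cite{FFG}. Thus $t$ and $f$ are functors, $\cT$ is closed under colimits, $\cF$ is closed under limits, and both are closed under retracts. We shall use the known fact that $fT\in\cZ$ for $T\in\cT$. Indeed $\eta_T=vu$ with $u\colon T\to Z$ and $Z\in\cZ$. Writing $u=u'\eta_T$ gives $vu'=1$, so that $fT$ is a retract of $Z$.

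Let $\bX$ be a pointed category with a torsion theory $(\cT',\cF')$. Following \cite{BCG2}, $G\colon\bA\to\bX$ is a \emph{torsion theory functor} if $G(\cT)\subseteq\cT'$, $G(\cF)\subseteq\cF'$, and $G$ sends canonical sequences to short exact sequences.

\subsection*{Accessible categories}
We refer to \cite{AR,MP} for the terminology and the following results.
\begin{enumerate}
\item[(F1)] Left and right adjoints between accessible categories are accessible functors \cite[2.23]{AR}.
\item[(F2)] Given finitely many accessible functors, there are arbitrarily large regular cardinals $\lambda$ such that their domains and codomains are $\lambda$-accessible and they all preserve $\lambda$-filtered colimits and $\lambda$-presentable objects (\cite[2.4.9]{MP}, \cite[2.19]{AR}).
\item[(F3)] The free completion $\Ind_\lambda(\bS)$ of a small category $\bS$ under $\lambda$-filtered colimits is the category of those presheaves on $\bS$ which are $\lambda$-filtered colimits of representables; such colimits are computed pointwise in it. A $\lambda$-accessible category $\bA$ is equivalent to $\Ind_\lambda(\bA_\lambda)$, where $\bA_\lambda$ is a small full subcategory of representatives of the $\lambda$-presentable objects \cite[2.26]{AR}. Each object $A$ is the colimit of the canonical $\lambda$-filtered diagram $\bA_\lambda/A\to\bA$.
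\item[(F4)] \emph{Vop\v{e}nka's principle} states that no locally presentable category has a large discrete full subcategory. It implies that a full subcategory of a locally presentable category is accessible if it is closed under colimits, or if it is closed under limits \cite[6.17 and 6.24]{AR}.
\end{enumerate}

\section{The universal property of $\Stab(\bA)$}

Let $(\cT,\cF)$ be a pretorsion theory in an arbitrary category $\bA$. Since it costs nothing, we work at first with any set $\cK$ of colimit cocones on finite diagrams in $\bA$.

\begin{definition}
A functor $G$ from $\bA$ to a pointed category is \emph{$\cK$-admissible} if
\begin{enumerate}
\item every morphism $GT\to GF$ with $T\in\cT$ and $F\in\cF$ is zero;
\item $G$ sends canonical sequences to short exact sequences;
\item $G$ sends the cocones in $\cK$ to colimit cocones.
\end{enumerate}
\end{definition}

By (1), such a functor sends trivial objects to zero objects. Every torsion theory functor satisfying (3) is $\cK$-admissible.

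\begin{Prop}\label{construction}
There is a $\cK$-admissible functor $\Sigma\colon\bA\to\bS$, which is the identity on objects, such that for each $\cK$-admissible $G\colon\bA\to\bX$ there is a unique functor $\overline G\colon\bS\to\bX$ with $\overline G\Sigma=G$. If $\bA$ and $\cK$ are small, so is $\bS$.
\end{Prop}

\begin{proof}
For each object $A$ consider the commutative square
\begin{equation}\label{square}
\vcenter{\xymatrix{tA\ar[r]^{\varepsilon_A}\ar[d]_{\eta_{tA}} & A\ar[d]^{\eta_A}\\ ftA\ar[r]_{f\varepsilon_A} & fA,}}
\end{equation}
in which $ftA$ is trivial. The \emph{distinguished cones} are these squares, seen as cones with vertex $tA$, and the empty cones with a trivial vertex. The \emph{distinguished cocones} are the same squares, seen as cocones with vertex $fA$, the empty cocones with a trivial vertex, and the members of $\cK$. A functor $G\colon\bA\to\bX$ is $\cK$-admissible exactly when it sends distinguished cones to limits and distinguished cocones to colimits, and each set $\bX(GT,GF)$ with $T\in\cT$, $F\in\cF$ has at most one element.

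We define a chain of identity-on-objects functors $\bA=\bS_0\to\bS_1\to\cdots$, and write $P_n\colon\bA\to\bS_n$ for the composite. The category $\bS_{n+1}$ is generated by
\begin{itemize}
\item the morphisms of $\bS_n$;
\item a morphism $\langle c\rangle_\pi\colon X\to L$ for each distinguished cone $\pi=(\pi_d\colon L\to Dd)_d$ and each cone $c=(c_d\colon X\to Dd)_d$ on $P_nD$ in $\bS_n$;
\item the dual generators for the distinguished cocones.
\end{itemize}
The relations are
\begin{itemize}
\item those given by the composition and the identities of $\bS_n$;
\item $P_n(\pi_d)\langle c\rangle_\pi=c_d$, and $\langle (P_n(\pi_d)u)_d\rangle_\pi=u$ for each $u\colon X\to L$ in $\bS_n$;
\item the dual relations for the distinguished cocones;
\item $u=u'$ for all $u,u'\colon T\to F$ in $\bS_n$ with $T\in\cT$ and $F\in\cF$.
\end{itemize}
Let $\bS$ be the colimit of the chain, so that $\bS(A,B)=\colim_n\bS_n(A,B)$, and let $\Sigma\colon\bA\to\bS$ be the canonical functor. The claim about smallness is clear.

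Let $\pi$ be a distinguished cone on $D$. As $D$ is finite, any cone on $\Sigma D$ comes from a cone $c$ in some $\bS_n$, and it factors through $\Sigma\pi$ by means of $\langle c\rangle_\pi$. If $u,u'$ are two factorizations, the finitely many equalities $\pi_du=\pi_du'$ hold in some $\bS_m$, hence $u=u'$ in $\bS_{m+1}$. So $\Sigma\pi$ is a limit cone, and dually for cocones. Two parallel morphisms $T\to F$ come from some $\bS_n$ and are equal in $\bS_{n+1}$. Therefore $\Sigma$ is $\cK$-admissible.

Now let $G$ be $\cK$-admissible and let $G_n\colon\bS_n\to\bX$ satisfy $G_nP_n=G$. An extension of $G_n$ to $\bS_{n+1}$ must send $\langle c\rangle_\pi$ to the unique factorization of $G_nc$ through the limit cone $G\pi$, and dually. This assignment respects all the relations, by the admissibility of $G$. Thus $G_n$ has exactly one extension, and the existence and uniqueness of $\overline G$ follow by induction from $G_0=G$.
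\end{proof}

The construction comes with an induction principle.

\begin{lemma}\label{induction}
A set $\cD$ of morphisms of $\bS$ contains all the morphisms of $\bS$ if it has the following properties:
\begin{enumerate}
\item it contains the zero morphisms and the morphisms $\Sigma g$, and it is closed under composition;
\item it contains $s\colon A\to tB$ whenever it contains $\Sigma(\varepsilon_B)s$;
\item it contains $s\colon fA\to B$ whenever it contains $s\Sigma(\eta_A)$;
\item it contains $s\colon C\to B$ whenever it contains all the $s\Sigma(\iota_d)$, for some cocone $(\iota_d)_d$ in $\cK$ with vertex $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $\bS_0$ is in $\cD$ by (1). If the image of $\bS_n$ is in $\cD$, so is that of each new generator of $\bS_{n+1}$. This follows from (1) for the empty cones and cocones with a trivial vertex, from (2) and (3) for the squares \eqref{square}, and from (4) for the cocones in $\cK$. One concludes by closure under composition.
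\end{proof}

From now on $\bA$ has finite coproducts, and $\cK$ consists of the binary coproduct diagrams and the initial objects. We say \emph{admissible} for $\cK$-admissible, write $\Stab(\bA)$ for $\bS$, and call it the \emph{stable category} of $(\cT,\cF)$.

\begin{theorem}\label{universal}
Let $(\cT,\cF)$ be a pretorsion theory in a category $\bA$ with finite coproducts. Then $\Stab(\bA)$ is pointed and has finite coproducts, the replete closures of $\Sigma(\cT)$ and $\Sigma(\cF)$ form a torsion theory in it, and $\Sigma\colon\bA\to\Stab(\bA)$ is a finite coproduct preserving torsion theory functor. For every finite coproduct preserving torsion theory functor $G\colon\bA\to\bX$ there is a unique functor $\overline G$ with $\overline G\Sigma=G$, and $\overline G$ is again a finite coproduct preserving torsion theory functor.
\end{theorem}

\begin{proof}
The functor $\Sigma$ is admissible and is the identity on objects. Hence every finite family of objects of $\Stab(\bA)$ has a coproduct which is the image of a coproduct in $\bA$. For the same reason there are only zero morphisms from $\Sigma(\cT)$ to $\Sigma(\cF)$, and every object is the middle term of a short exact sequence which is the image of a canonical sequence. This proves the first statement. The functor $G$ is admissible, so Proposition~\ref{construction} provides $\overline G$. Up to isomorphism, the finite coproducts, the torsion objects, the torsion-free objects and the canonical sequences of $\Stab(\bA)$ all come from $\bA$. They are therefore preserved by $\overline G$.
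\end{proof}

\section{The case of accessible categories}

We now look for a bound on the morphisms adjoined in Proposition~\ref{construction}. The idea is that a morphism between $\lambda$-presentable objects can be built using $\lambda$-presentable objects only.

Assume that $\bA$, $\cT$ and $\cF$ are accessible categories. Apply (F1) and (F2) to the two inclusions and their adjoints. This gives arbitrarily large regular cardinals $\lambda$ such that $\bA$ is $\lambda$-accessible and $t,f\colon\bA\to\bA$ preserve $\lambda$-filtered colimits and $\lambda$-presentable objects. Fix such a $\lambda$. We may choose canonical sequences and finite coproducts so that $\bA_\lambda$ is closed under them.

A morphism $T\to F$ in $\bA_\lambda$, with $T\in\cT$ and $F\in\cF$, factors through the trivial object $fT$ of $\bA_\lambda$. It follows that $(\cT,\cF)$ restricts to a pretorsion theory in $\bA_\lambda$ with the same canonical sequences. Let $\sigma\colon\bA_\lambda\to\bS_\lambda=\Stab(\bA_\lambda)$ be its universal functor; the category $\bS_\lambda$ is small. The restriction of $\Sigma$ to $\bA_\lambda$ is admissible, so that it equals $J\sigma$ for a unique functor
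$$J\colon\bS_\lambda\to\Stab(\bA).$$
Let $Y\colon\bS_\lambda\to\Ind_\lambda(\bS_\lambda)$ be the Yoneda embedding.

\begin{lemma}\label{ind}
The functor $G\colon\bA\to\Ind_\lambda(\bS_\lambda)$ which extends $Y\sigma$ and preserves $\lambda$-filtered colimits is admissible, and $\overline GJ=Y$.
\end{lemma}

\begin{proof}
The functor $G$ exists by (F3). The embedding $Y$ preserves limits. It also preserves the finite colimits existing in $\bS_\lambda$, since a filtered colimit of representables sends them to limits. So $\Ind_\lambda(\bS_\lambda)$ is pointed and $Y\sigma$ is admissible.

Write $A=\colim_d A_d$ and $B=\colim_e B_e$ as $\lambda$-filtered colimits of objects of $\bA_\lambda$. The image by $G$ of the canonical sequence of $A$ is the colimit of the short exact sequences
$$Y\sigma(tA_d)\to Y\sigma(A_d)\to Y\sigma(fA_d).$$
It is short exact, because colimits commute with cokernels and pointwise filtered colimits commute with kernels. Similarly, from $A+B=\colim_{(d,e)}(A_d+B_e)$ we see that $G$ preserves binary coproducts, while the initial object lies in $\bA_\lambda$. Finally
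$$\hom(GtA,GfB)=\lim_d\,\colim_e\,\bS_\lambda(tA_d,fB_e)$$
is a singleton. Thus $G$ is admissible. Since $\overline GJ\sigma=Y\sigma$, the uniqueness in Proposition~\ref{construction} gives $\overline GJ=Y$.
\end{proof}

\begin{lemma}\label{vanishing}
Let $h$ be the identity functor of $\bA$ or the functor $f$. Let $v\colon B_0\to B$ be a morphism of $\bA$ with $B_0\in\bA_\lambda$, and let $r\colon X\to hB_0$ be a morphism of $\bS_\lambda$ with $\Sigma(hv)J(r)=0$. Then $v=v'w$ for some $w\colon B_0\to B_1$ in $\bA_\lambda$ such that $\sigma(hw)r=0$.
\end{lemma}

\begin{proof}
Applying $\overline G$ we get $G(hv)Y(r)=0$. In other words, $r$ and $0$ have the same image in the filtered colimit
$$\hom(YX,GhB)=\colim_{(B_1\to B)\in\bA_\lambda/B}\bS_\lambda(X,hB_1).$$
They are then identified by a transition map.
\end{proof}

\begin{Prop}\label{ff}
The functor $J\colon\Stab(\bA_\lambda)\to\Stab(\bA)$ is fully faithful.
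\end{Prop}

\begin{proof}
It is faithful because $\overline GJ=Y$. Let $\cD$ be the set of morphisms $s\colon A\to B$ of $\Stab(\bA)$ with the following property: for each $u\colon A_0\to A$ in $\bA$ with $A_0\in\bA_\lambda$, there are $v\colon B_0\to B$ in $\bA$ with $B_0\in\bA_\lambda$, and $r\colon A_0\to B_0$ in $\bS_\lambda$, such that
$$s\,\Sigma(u)=\Sigma(v)J(r).$$
We call $(v,r)$ a \emph{lift} of $s$ at $u$. If $v=v'w$ with $w$ in $\bA_\lambda$, then $(v',\sigma(w)r)$ is again a lift. We check the four conditions of Lemma~\ref{induction}.

(1) The pair $(gu,1)$ is a lift of $\Sigma g$, and $(0\to B,\,0)$ is a lift of a zero morphism. If $(v,r)$ lifts $s$ at $u$ and $(v',r')$ lifts $s'$ at $v$, then $(v',r'r)$ lifts $s's$ at $u$.

(2) Let $s\colon A\to tB$, and let $(v,r)$ be a lift of $\Sigma(\varepsilon_B)s$ at $u$. Then
$$\Sigma(fv)J(\sigma(\eta_{B_0})r)=\Sigma(\eta_B)\Sigma(v)J(r)=\Sigma(\eta_B\varepsilon_B)\,s\,\Sigma(u)=0.$$
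By Lemma~\ref{vanishing} with $h=f$, and the naturality of $\eta$, we may change the lift so that $\sigma(\eta_{B_0})r=0$. Then $r=\sigma(\varepsilon_{B_0})r'$ for some $r'$ in $\bS_\lambda$, and
$$\Sigma(\varepsilon_B)\,s\,\Sigma(u)=\Sigma(v\varepsilon_{B_0})J(r')=\Sigma(\varepsilon_B)\Sigma(tv)J(r').$$
Since $\Sigma(\varepsilon_B)$ is a monomorphism, $(tv,r')$ is a lift of $s$ at $u$.

(3) Let $s\colon fA\to B$ with $s\Sigma(\eta_A)\in\cD$, and let $u\colon A_0\to fA$. As $f$ preserves $\lambda$-filtered colimits, $u=f(u_1)k$ for some $u_1\colon A_1\to A$ with $A_1\in\bA_\lambda$ and some $k\colon A_0\to fA_1$. Let $(v,r)$ be a lift of $s\Sigma(\eta_A)$ at $u_1$. Then
$$\Sigma(v)J(r\sigma(\varepsilon_{A_1}))=s\,\Sigma(f(u_1)\eta_{A_1}\varepsilon_{A_1})=0.$$
By Lemma~\ref{vanishing} with $h=1$ we may assume that $r\sigma(\varepsilon_{A_1})=0$, so that $r=r'\sigma(\eta_{A_1})$ for some $r'$ in $\bS_\lambda$. Cancelling the epimorphism $\Sigma(\eta_{A_1})$ in
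$$s\,\Sigma(fu_1)\Sigma(\eta_{A_1})=\Sigma(v)J(r')\Sigma(\eta_{A_1})$$
shows that $(v,r'\sigma(k))$ is a lift of $s$ at $u$.

(4) A morphism out of the initial object is zero. Let $s\colon A'+A''\to B$ have both its restrictions in $\cD$, and let $u\colon A_0\to A'+A''$. We can write $u=(u'+u'')k$, where $u'\colon A'_0\to A'$ and $u''\colon A''_0\to A''$ have their domains in $\bA_\lambda$. Take lifts $(v',r')$ and $(v'',r'')$ of the two restrictions at $u'$ and $u''$. Composing with the coprojections one sees that
$$s\,\Sigma(u'+u'')=\Sigma([v',v''])J(r'+r'').$$
Hence $([v',v''],(r'+r'')\sigma(k))$ is a lift of $s$ at $u$.

So every morphism is in $\cD$. If $A,B\in\bA_\lambda$ and $(v,r)$ is a lift of $s\colon A\to B$ at $1_A$, then $v$ is in $\bA_\lambda$ and $s=J(\sigma(v)r)$. Thus $J$ is full.
\end{proof}

\begin{theorem}\label{accessible}
Let $(\cT,\cF)$ be a pretorsion theory in a category $\bA$ with finite coproducts. If $\bA$, $\cT$ and $\cF$ are accessible, then $\Stab(\bA)$ is locally small.
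\end{theorem}

\begin{proof}
Any two objects of $\bA$ are $\lambda$-presentable for all large enough $\lambda$, and $\Stab(\bA_\lambda)$ is small. Apply Proposition~\ref{ff}.
\end{proof}

\begin{example}
In the category of preordered groups, the objects whose preorder is symmetric and those whose preorder is antisymmetric form a pretorsion theory (see \cite{Michel}). The three categories involved are axiomatized by universal Horn sentences, so they are locally presentable and Theorem~\ref{accessible} applies. This category is neither extensive nor additive, and its initial object is not strict.
\end{example}

\section{The case of lextensive categories}

Let $\bA$ be lextensive \cite{CLW}. The hypotheses of \cite{BCG3} are:
\begin{enumerate}
\item[(H1)] $\cZ$ is closed under binary coproducts;
\item[(H2)] $\cZ$ is closed under complemented subobjects.
\end{enumerate}
We first sharpen the universal property when both hold, and then show what can happen when only one does.

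A \emph{partial morphism} $(\alpha,g)$ from $A$ to $B$ consists of a complemented subobject $\alpha\colon A'\to A$ and a morphism $g\colon A'\to B$; these compose by pullback. Two of them are \emph{congruent} if they agree on a complemented subobject $C$ of both domains, and each is trivial on the complement of $C$ in its own domain. It is proved in \cite{BCG3} that, under (H1) and (H2), the category of congruence classes $\langle\alpha,g\rangle$ is universal for finite coproduct preserving torsion theory functors. By Theorem~\ref{universal} we can identify it with $\Stab(\bA)$.

\begin{theorem}\label{fractions}
Under (H1) and (H2) the following conditions are equivalent:
\begin{enumerate}
\item the terminal object $1$ is trivial;
\item $\Sigma$ is the localization of $\bA$ at the coprojections $A\to A+Z$ with $Z\in\cZ$;
\item $\Sigma$ is the localization of $\bA$ at some set of morphisms.
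\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. The functor $\Sigma$ inverts these coprojections, as it preserves coproducts and sends trivial objects to zero. Let $H$ be any functor on $\bA$ inverting them. Write $\iota_B\colon B\to B+1$ and $j_B\colon 1\to B+1$ for the coprojections. A partial morphism $(\alpha,g)$ from $A=A'+A''$ to $B$ gives a morphism $\hat g=g+{!}\colon A\to B+1$. We have $\Sigma(\hat g)=\Sigma(\iota_B)\langle\alpha,g\rangle$, since both sides agree on $A'$ and are zero on $A''$. Hence the only possible factorization of $H$ through $\Sigma$ is
$$\overline H\langle\alpha,g\rangle=H(\iota_B)^{-1}H(\hat g).$$
This formula gives $H(g)$ when $\alpha=1_A$. The composite of $(\alpha,g)$ with a partial morphism $(\beta,k)$ from $B$ to $B_1$ corresponds to $[\hat k,j_{B_1}]\hat g$. From $[\hat k,j_{B_1}]\iota_B=\hat k$ we get $H[\hat k,j_{B_1}]=H(\hat k)H(\iota_B)^{-1}$, so the formula respects composition.

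To see that it respects the congruence, suppose that $A'=C+D$ and $g=[g_0,vu]$, with $u\colon D\to Z$, $v\colon Z\to B$ and $Z\in\cZ$. It suffices to show that $H(\hat g)=H(\hat g_0)$. Consider $m=g_0+u+{!}\colon A\to B+Z+1$ and
$$r_1=[\iota_B,\iota_Bv,j_B],\qquad r_2=[\iota_B,j_B{!},j_B]\colon B+Z+1\to B+1.$$
Then $\hat g=r_1m$ and $\hat g_0=r_2m$. Both $r_1$ and $r_2$ are retractions of the coprojection $B+1\to B+Z+1$, which $H$ inverts. Thus $H(r_1)=H(r_2)$.

$(2)\Rightarrow(3)$ is obvious.

$(3)\Rightarrow(1)$. Define a functor $H\colon\bA\to\{0<1\}$ by setting $H(A)=0$ exactly when $A$ has a morphism to a trivial object. Let $w\colon A\to B$ be such that $\Sigma w$ has an inverse $\langle\beta,g\rangle$. The congruence between $(\beta,wg)$ and $1_B$ gives $B=C+D$, where $C$ has a morphism to $A$ and the coprojection $D\to B$ is trivial. If $H(A)=0$, then $H(B)=0$ by (H1). So $H$ inverts every morphism inverted by $\Sigma$, and it factors through $\Sigma$ by (3). Any two objects of $\Stab(\bA)$ are joined by a zero morphism, hence $H$ is constant, with value $0$. The terminal object then has a morphism to a trivial object, of which it is a retract.
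\end{proof}

\begin{corollary}\label{preord}
Let $\bC$ be a pretopos, and equip $\PreOrd(\bC)$ with the pretorsion theory of equivalence relations and partial orders. A functor from $\PreOrd(\bC)$ to an arbitrary category factors through $\Sigma$ if and only if it inverts the coprojections $A\to A+Z$ with $Z$ discrete. The factorization is then unique.
\end{corollary}

\begin{proof}
The category $\PreOrd(\bC)$ is lextensive \cite{BCG3}. Its trivial objects are the discrete preorders, which satisfy (H1) and (H2) and include the terminal object.
\end{proof}

We turn to the counterexamples. Let $\bB$ be a locally small category with finite limits and an initial object $0$. Let $(B_i)_{i\in I}$ be a family of at least two objects such that $\bB(B_i,B_j)=\emptyset$ for $i\neq j$. In particular no $B_i$ has a morphism to $0$. Set
$$\bK=\bB\times\Set\times\Set^{C_2},\qquad \bA=\Fam(\bK),$$
where $\Set^{C_2}$ is the category of sets with an action of the group of order two. The objects of $\Fam(\bK)$ are the small families $(K_s)_{s\in S}$ of objects of $\bK$. A morphism $(K_s)_{s\in S}\to(K'_s)_{s\in S'}$ is a map $\varphi\colon S\to S'$ together with morphisms $K_s\to K'_{\varphi(s)}$. This category is locally small and lextensive; its coproducts are disjoint unions of families and its complemented subobjects are the subfamilies. We identify objects of $\bK$ with one-element families.

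Let $L=\{\bot\}\sqcup I\sqcup\{\top\}$ be the lattice with bottom $\bot$ and top $\top$ in which the elements of $I$ are pairwise incomparable. The \emph{type} of $K=(B,P,Q)\in\bK$ is the element $(\ell,p,q)$ of the poset $\Omega=L\times\{0<1\}^2$ defined as follows:
\begin{itemize}
\item the \emph{level} $\ell$ is $\bot$ if $Q=\emptyset$; otherwise it is the supremum in $L$ of the indices $i$ such that $\bB(B_i,B)\neq\emptyset$;
\item $p=1$ if and only if $P\neq\emptyset$;
\item $q=1$ if and only if $Q$ has a fixed point.
\end{itemize}
The type is a functor $\bK\to\Omega$. For a family $A=(B_s,P_s,Q_s)_{s\in S}$, let $M(A)$ be the set of indices of level $\top$, and $E(A)$ the set of indices of level different from $\bot$. Put $E^*(A)=E(A)$ if $M(A)\neq\emptyset$, and $E^*(A)=\emptyset$ otherwise. We consider two cases:
$$\text{(a)}\quad (U,V)=(M,E^*),\qquad\qquad\text{(b)}\quad (U,V)=(E^*,E).$$
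In both, a morphism $A\to A'$ maps $U(A)$ into $U(A')$ and $V(A)$ into $V(A')$. Define
$$\cT=\{A\mid P_s=\emptyset\text{ for all }s\notin U(A)\},\qquad \cF=\{A\mid Q_s\cong 1\text{ for all }s\in V(A)\}.$$

\begin{lemma}\label{is-pretorsion}
In both cases $(\cT,\cF)$ is a pretorsion theory in $\bA$. It satisfies (H2) in case (a) and (H1) in case (b).
\end{lemma}

\begin{proof}
Let $tA$ be obtained from $A$ by replacing $P_s$ with $\emptyset$ for $s\notin U(A)$, and $fA$ by replacing $Q_s$ with $1$ for $s\in V(A)$. Since $Q_s\neq\emptyset$ for $s\in V(A)$, these operations change neither the levels nor the sets $U$ and $V$. Thus $tA\in\cT$ and $fA\in\cF$, and $f$ maps $\cT$ into $\cZ$. The evident morphisms $\varepsilon_A\colon tA\to A$ and $\eta_A\colon A\to fA$ are a monomorphism and an epimorphism, respectively. We observe that:
\begin{enumerate}
\item[(i)] a morphism $X\to A$ factors through $\varepsilon_A$ if and only if it sends every index with non-empty second component into $U(A)$; this holds if $X\in\cT$;
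\item[(ii)] a morphism $A\to X$ factors through $\eta_A$ if and only if its component on $Q_s$ is constant for every $s\in V(A)$; this holds if $X\in\cF$.
\end{enumerate}
By (ii), a morphism from $T\in\cT$ to an object of $\cF$ factors through $fT\in\cZ$. If $g\colon X\to A$ and $\eta_Ag$ is trivial, then $\eta_Ag$ factors through $\varepsilon_{fA}$ by (i). Since $U(fA)=U(A)$, criterion (i) shows that $g$ factors through $\varepsilon_A$. If $g\colon A\to X$ and $g\varepsilon_A$ is trivial, then $g\varepsilon_A$ factors through $\eta_{tA}$ by (ii). Since $V(tA)=V(A)$, criterion (ii) shows that $g$ factors through $\eta_A$. So $(\cT,\cF)$ is a pretorsion theory.

The class $\cT$ is closed under coproducts and $\cF$ is closed under subfamilies. In case (a), whether $s$ lies in $U(A)$ depends only on $K_s$, so $\cT$ is also closed under subfamilies. In case (b) the same is true of $V(A)$, so $\cF$ is also closed under coproducts.
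\end{proof}

Let $D$ be the free $C_2$-set with two elements. For each $i\in I$ there is an evident zigzag
\begin{equation}\label{zigzag}
\xymatrix{x\ar[r]^{a_i} & v_i & w_i\ar[l]_{b_i}\ar[r]^{c_i} & y}
\end{equation}
in $\bK$, whose objects and their types are as follows:
$$
\begin{array}{ll|cccc}
 & & x & v_i & w_i & y\\ \hline
\text{(a)} & \text{object} & (0,1,1) & (B_i,1,1) & (B_i,1,D) & (1,1,D)\\
 & \text{type} & (\bot,1,1) & (i,1,1) & (i,1,0) & (\top,1,0)\\ \hline
\text{(b)} & \text{object} & (0,1,D) & (B_i,1,D) & (B_i,\emptyset,D) & (1,\emptyset,D)\\
 & \text{type} & (\bot,1,0) & (i,1,0) & (i,0,0) & (\top,0,0)
\end{array}
$$

\begin{lemma}\label{inverts}
Every admissible functor $H$ on $\bA$ inverts $b_i$.
\end{lemma}

\begin{proof}
The object $z=(1,\emptyset,1)$ is trivial and has level $\top$. In case (a), the object $e=(B_i,\emptyset,D)$ is trivial too, and the canonical sequence of $w_i+z$ is
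$$\xymatrix{e+z\ar[r] & w_i+z\ar[r]^{b_i+1} & v_i+z.}$$
As $H(e+z)=H(e)+H(z)=0$, the cokernel $H(b_i+1)$ is invertible. Since $H(z)=0$, so is $H(b_i)$.

In case (b), put $e=(B_i,1,1)$. The canonical sequence of $v_i$ is $w_i\xrightarrow{b_i}v_i\to e$. The object $e+z$ is trivial, hence $H(e)\cong H(e+z)=0$, and the kernel $H(b_i)$ is invertible.
\end{proof}

An admissible functor $H$ therefore determines morphisms
$$\theta_i^H=H(c_i)H(b_i)^{-1}H(a_i)\colon Hx\to Hy\qquad(i\in I).$$
We separate them by means of the classical torsion theory in $\Ab$.

\begin{lemma}\label{models}
For each $j\in I$ there is a finite coproduct preserving torsion theory functor $G_j\colon\bA\to\Ab$ such that $\theta_i^{G_j}\neq0$ if and only if $i=j$.
\end{lemma}

\begin{proof}
We first define a functor $\Gamma\colon\Omega\to\Ab$. To the types of the objects in \eqref{zigzag} it assigns
$$
\text{(a)}\quad\mathbb Z\xrightarrow{\,1\,}\mathbb Z\xleftarrow{\,1\,}\mathbb Z\xrightarrow{\delta_i}\mathbb Z/2,
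\qquad
\text{(b)}\quad\mathbb Z\xrightarrow{\delta_i}\mathbb Z/2\xleftarrow{\,1\,}\mathbb Z/2\xrightarrow{\,1\,}\mathbb Z/2,
$$
where $\delta_i$ is the quotient map if $i=j$ and is zero otherwise. All other types go to $0$. The only strict inequalities between types in the table are those given by $a_i$, $b_i$ and $c_i$, and none of these can be refined in $\Omega$. So every chain $\omega<\omega'<\omega''$ has $\Gamma\omega=0$ or $\Gamma\omega''=0$, and $\Gamma$ is a functor. Put
$$G_j\big((K_s)_{s\in S}\big)=\bigoplus_{s\in S}\Gamma(\text{type of }K_s).$$
This is a coproduct preserving functor, and it sends \eqref{zigzag} to the zigzag displayed above.

The image of a canonical sequence is a direct sum of sequences $N'\to N\to N''$, one for each index $s$. Let $(\ell,p,q)$ be the type of $K_s$. We compute these summands.
\begin{itemize}
\item If $\ell=\bot$, then $s$ is in neither $U$ nor $V$, and $\Gamma(\bot,0,q)=0$. The summand is $0\to N=N$, with $N$ equal to $0$ or $\mathbb Z$.
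\item If $\ell=\top$, then $s$ is in both $U$ and $V$, and $\Gamma(\top,p,1)=0$. The summand is $N=N\to0$, with $N$ equal to $0$ or $\mathbb Z/2$.
\item If $\ell\in I$ and we are in case (a), then $s\notin U$, so $N'=\Gamma(\ell,0,q)=0$. As $\Gamma(\ell,p,0)\to\Gamma(\ell,p,1)$ is an identity, the summand is $0\to N=N$, with $N$ equal to $0$ or $\mathbb Z$.
\item If $\ell\in I$ and we are in case (b), then $s\in V$, so $N''=\Gamma(\ell,p,1)=0$. As $\Gamma(\ell,0,q)\to\Gamma(\ell,1,q)$ is an identity, the summand is $N=N\to0$, with $N$ equal to $0$ or $\mathbb Z/2$.
\end{itemize}
Hence $G_j(tA)\to G_j(A)\to G_j(fA)$ is always short exact, with a torsion group on the left and a free group on the right. So $G_j$ is a torsion theory functor.
\end{proof}

\begin{Prop}\label{many}
Let $H\colon\bA\to\bX$ be an admissible functor through which every $G_j$ factors, up to isomorphism. Then the morphisms $\theta_i^H\in\bX(Hx,Hy)$, for $i\in I$, are pairwise distinct.
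\end{Prop}

\begin{proof}
If $R_jH\cong G_j$, then the isomorphism identifies $R_j(\theta_i^H)$ with $\theta_i^{G_j}$ for all $i$. By Lemma~\ref{models}, $R_j(\theta_i^H)\neq R_j(\theta_j^H)$ for $i\neq j$.
\end{proof}

\begin{remark}
There is no morphism $x\to y$ in $\bA$, and $x$ is indecomposable. The only partial morphism from $x$ to $y$ is thus the empty one. So, already when $I$ has two elements, $\Stab(\bA)$ is not a quotient of the category of partial morphisms.
\end{remark}

\begin{theorem}\label{counter}
There is a locally small lextensive category with two pretorsion theories, one satisfying (H1) and the other (H2), whose stable categories are not locally small. For neither of them is there a finite coproduct preserving torsion theory functor into a locally small category through which all such functors into $\Ab$ factor, even non-uniquely and up to isomorphism.
\end{theorem}

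\begin{proof}
Take for $I$ the large set of all small ordinals, for $\bB$ the lattice $L$ itself, and $B_i=i$. Then apply Lemma~\ref{is-pretorsion} and Proposition~\ref{many}.
\end{proof}

\section{The case of locally presentable categories}

The category used in Theorem~\ref{counter} is not accessible. However, the construction only needs a large family of objects with no morphisms between distinct members, and such a family is provided by a failure of Vop\v{e}nka's principle. The next lemma moves the example to internal preorders. Here a \emph{presheaf topos} is a category equivalent to the category of presheaves on a small category.

\begin{lemma}\label{lifting}
Let $(\cT,\cF)$ be a pretorsion theory in a presheaf topos $\bC$. The preorders on objects of $\cT$ and the preorders on objects of $\cF$ form a pretorsion theory in $\PreOrd(\bC)$. The forgetful functor $W\colon\PreOrd(\bC)\to\bC$ and the discrete preorder functor $\Delta\colon\bC\to\PreOrd(\bC)$ preserve finite coproducts, torsion objects, torsion-free objects and canonical sequences.
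\end{lemma}

\begin{proof}
Given $(A,\rho)$, equip $tA$ with the inverse image of $\rho$ along $\varepsilon_A$, and $fA$ with the preorder generated by the image of $\rho$ along $\eta_A$. If a monotone morphism factors in $\bC$ through $\varepsilon_A$ or through $\eta_A$, the factorization is then monotone. In particular, a monotone morphism from a preorder on $T\in\cT$ to a preorder on an object of $\cF$ factors through a preorder on $fT\in\cZ$. Since $W$ is faithful and preserves trivial morphisms, the same observation shows that $\varepsilon_A$ and $\eta_A$ keep their universal properties. If $\rho$ is discrete, so are the preorders on $tA$ and $fA$. Finally, coproducts of preorders are computed on the underlying objects and relations.
\end{proof}

\begin{theorem}\label{vopenka}
The following conditions are equivalent:
\begin{enumerate}
\item Vop\v{e}nka's principle holds;
\item every pretorsion theory in a locally presentable category has a locally small stable category;
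\item every pretorsion theory in $\PreOrd(\bC)$, for every presheaf topos $\bC$, has a locally small stable category.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. The subcategory $\cT$ is closed under colimits and $\cF$ is closed under limits. Both are accessible by (F4), and Theorem~\ref{accessible} applies.

$(2)\Rightarrow(3)$. The category $\PreOrd(\bC)$ is equivalent to a category of presheaves of preordered sets, so it is locally presentable.

$(3)\Rightarrow(1)$. Suppose that Vop\v{e}nka's principle fails. By (F3), every locally presentable category is fully embedded in a presheaf topos. Hence there is a presheaf topos $\bB$ with a large family $(B_i)_{i\in I}$ such that $\bB(B_i,B_j)=\emptyset$ for $i\neq j$. The product $\bK=\bB\times\Set\times\Set^{C_2}$ is equivalent to the category of presheaves on some small category $\mathbb D$.

Let $\mathbb D^+$ be obtained from $\mathbb D$ by freely adjoining an initial object $o$. A presheaf $X$ on $\mathbb D^+$ amounts to a family of presheaves on $\mathbb D$ indexed by $X(o)$, namely the fibres of the restriction maps $X(d)\to X(o)$. Thus $\bC=\Fam(\bK)$ is a presheaf topos.

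Equip $\bC$ with either pretorsion theory of Lemma~\ref{is-pretorsion}, and $\PreOrd(\bC)$ with the one given by Lemma~\ref{lifting}. Let $\Sigma$ be the universal functor of the latter. Each $G_jW$ is a finite coproduct preserving torsion theory functor, so that $G_jW=R_j\Sigma$ for some $R_j$. The functor $\Sigma\Delta$ is admissible, and $R_j\Sigma\Delta=G_jW\Delta=G_j$. By Proposition~\ref{many}, the set of morphisms $\Delta x\to\Delta y$ in $\Stab(\PreOrd(\bC))$ is large. So (3) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally Presentable and Accessible Categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem{BE} A. Bastiani and C. Ehresmann, Categories of sketched structures, Cah. Topol. G\'eom. Diff\'er. 13 (1972), 104--214.

\bibitem{BCG1} F. Borceux, F. Campanini and M. Gran, The stable category of preorders in a pretopos I: general theory, J. Pure Appl. Algebra 226 (2022), 106997.

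\bibitem{BCG2} F. Borceux, F. Campanini and M. Gran, The stable category of preorders in a pretopos II: the universal property, Ann. Mat. Pura Appl. 201 (2022), 2847--2869; arXiv:2201.08016.

\bibitem{BCG3} F. Borceux, F. Campanini and M. Gran, Pretorsion theories in lextensive categories, Israel J. Math. (2025); arXiv:2205.11054.

\bibitem{BC} F. Borceux and M. M. Clementino, On coherent systems of subobjects with application to torsion theory, arXiv:2210.14337.

\bibitem{CF} F. Campanini and F. Fedele, Building pretorsion theories from torsion theories, Algebr. Represent. Theory 28 (2025); arXiv:2310.00316.

\bibitem{CLW} A. Carboni, S. Lack and R. F. C. Walters, Introduction to extensive and distributive categories, J. Pure Appl. Algebra 84 (1993), 145--158.

\bibitem{FF} A. Facchini and C. Finocchiaro, Pretorsion theories, stable category and preordered sets, Ann. Mat. Pura Appl. 199 (2020), 1073--1089.

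\bibitem{FFG} A. Facchini, C. Finocchiaro and M. Gran, Pretorsion theories in general categories, J. Pure Appl. Algebra 225 (2021), 106503.

\bibitem{MP} M. Makkai and R. Par\'e, \emph{Accessible Categories: The Foundations of Categorical Model Theory}, Contemp. Math. 104, Amer. Math. Soc., 1989.

\bibitem{Michel} A. Michel, The stable category of preordered groups, arXiv:2309.11953.

\end{thebibliography}

\end{document}
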